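# A genus bound for the Whitham equations with single-well data, and the optimal condition for monotone data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of phases in the solution of the KdV–Whitham equations selected by the Lax–Levermore variational problem. Let $f$ be the inverse of the increasing part of the initial data. For monotone data Grava showed that $f^{(2N+1)}>0$ implies genus $g\le N$. We prove this bound under a weaker inequality, required only where $f^{(2N)}>0$. We also extend it to single-well data, for all times and with no condition on the shape of the decreasing part. In particular the data $-\operatorname{sech}^2x$ never develop more than one phase. Next, for monotone data such that $f^{(2N)}$ changes sign once, we find the optimal condition on the side where $f^{(2N)}>0$: the Abel transform of $f^{(2N)}$ must be nondecreasing.

## 1. Introduction

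The $g$-phase Whitham equations [W, FFM] are the systems

$$\frac{\partial u_i}{\partial t}-\lambda_i(u_1,\dots,u_{2g+1})\frac{\partial u_i}{\partial x}=0,\qquad u_1>\dots>u_{2g+1},\quad g=0,1,2,\dots\tag{1.1}$$

They describe the small dispersion limit of $u_t-6uu_x+\epsilon^2u_{xxx}=0$. For $g=0$ the system is $u_t-6uu_x=0$. It is solved by $x=-6tu+f(u)$, where $f$ inverts the initial data $u_0$. After this solution breaks, the genus $g$ depends on $x$ and $t$.

Lax and Levermore [LL] determine $g(x,t)$ and the $u_i(x,t)$ from a minimization problem: the $u_i$ are the endpoints of the intervals on which the minimizer meets its constraints. We take this as the definition of the global solution. For monotone data, the equivalence of the endpoint equations with Tsarev's hodograph solution of (1.1) is shown in [G2].

We consider two classes of data.

**(M) Monotone data.** The function $f$ is smooth and increasing, and maps $(a,b)$ onto $\mathbb R$, where $-\infty\le a<b\le+\infty$.

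**(W) Single-well data.** The function $u_0$ is smooth and negative, with $u_0'<0$ for $x<x_0$ and $u_0'>0$ for $x>x_0$. Moreover $u_0=O(|x|^{-2-\delta})$ for some $\delta>0$, and $u_0'\to0$ as $x\to+\infty$. We put $a=u_0(x_0)$ and $b=0$. The inverses of the increasing and decreasing parts are denoted by $f$ and $f_-$.

For class (M), Tian [T1] proved that $g\le1$ if $f'''>0$ except at one point. Grava [G1] proved that $g\le N$ if

$$f^{(2N+1)}(u)>0\quad\text{on }(a,b),\text{ except at one point.}\tag{1.2}$$

We improve this theorem in two ways.

a) In both classes we prove that $g\le N$ for all $x$ and $t\ge0$, provided that

$$f^{(2N+1)}(u)+\frac{4N+1}{2(u-a)}\,f^{(2N)}(u)\ge0\qquad\text{wherever } f^{(2N)}(u)>0.\tag{1.3}$$

The second term is omitted if $a=-\infty$. Condition (1.2) implies (1.3). Nothing is required where $f^{(2N)}\le0$, and nothing is required of $f_-$.

b) In class (M), suppose that $f^{(2N)}$ changes sign only at $u=c$, from negative to positive. We prove that $g\le N$ if

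$$T(r)=\int_c^r\frac{f^{(2N)}(\xi)}{\sqrt{r-\xi}}\,d\xi\quad\text{is nondecreasing on }(c,b).\tag{1.4}$$

This is a sign condition on a derivative of order $2N+\frac12$, on one side of $c$ only. For finite $b$ we show that it cannot be weakened: if it fails, some continuation of the data to the left of $c$ with $f^{(2N)}\le0$ produces at least $N+1$ phases.

Single-well data were studied by Tian [T2]. Under his condition on $f'''$ he constructed the one-phase solution until shortly after the time at which $u_3$ reaches the bottom of the well. This result is recalled in [GK], where $-\operatorname{sech}^2x$ is the main example. We are not aware of an earlier bound $g\le N$ for such data that holds at all times. McLaughlin and Strain [MS] computed the minimizer numerically and observed several phases for more complicated wells. The creation and extinction of a second phase are analysed in [GT] and, for quintic data, in [G3].

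From [T1, G1] we take the function $\Phi$ of Sec. 4 and the idea of counting zeros by Rolle's theorem. The proof in [G1] examines each type of phase transition. We work instead at a fixed point $(x,t)$, using the variational inequalities, and we do not assume that the genus is finite.

Sec. 2 collects facts about Abel and Cauchy integrals. Sec. 3 describes the variational problem and the structure of its solution. Statement a) is proved in Sec. 4 and statement b) in Sec. 5. Sec. 6 contains the conclusions.

## 2. Abel transforms and Cauchy integrals: notations and definitions

We write $w_\pm=\max(\pm w,0)$, except in the symbols $f_-$ and $h_-$. We define

$$I_A\psi(r)=\int_A^r\frac{\psi(s)\,ds}{\sqrt{r-s}},\qquad I=I_a,\qquad Jw(r)=\int_r^b\frac{w(s)\,ds}{\sqrt{s-r}}.$$

The operators $I$ and $J$ are adjoint, and

$$I_AI_A\psi(r)=\pi\int_A^r\psi,\qquad JJw(r)=\pi\int_r^bw.$$

On $(A,b)$ the kernel of $I_AJ$ is

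$$\log\left|\frac{\sqrt{s-A}+\sqrt{r-A}}{\sqrt{s-A}-\sqrt{r-A}}\right|.\tag{2.1}$$

For finite $b$, the kernel of $JI$ is the same expression with $b-s$ and $b-r$ under the square roots.

Let $\phi=Je$, extended by zero to the right of $b$, be smooth near $p$. Differentiating $J\phi=\pi\int_r^be$ and integrating by parts gives

$$\pi e(p)=\frac12\int_0^\infty\frac{\phi(p)-\phi(p+v)}{v^{3/2}}\,dv,\qquad \pi e'(p)=\frac34\int_0^\infty\frac{\phi(p)+v\phi'(p)-\phi(p+v)}{v^{5/2}}\,dv.\tag{2.2}$$

We put $\mathcal H\omega(r)=\mathrm{p.v.}\int\omega(s)(s-r)^{-1}ds$. We use the classical identities

$$\int\rho\,\mathcal H\omega=-\int\omega\,\mathcal H\rho,\qquad(\mathcal H\omega)^2-\pi^2\omega^2=2\mathcal H(\omega\,\mathcal H\omega),\tag{2.3}$$

valid for $\rho\in L^{3/2}$ and $\omega\in L^3$.

The divided difference of $\Theta$ at the nodes $\mathbf z=(z_1,\dots,z_n)$ is written $[\mathbf z]\Theta$, and $\Pi_{\mathbf z}(r)=\prod_j(r-z_j)$.

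The next lemma takes the place of the Abelian differentials when the number of gaps is not known to be finite.

**Lemma 2.1.** *Let $\Omega\subset\mathbb R$ be bounded and open. Let the points $\zeta_1>\dots>\zeta_k$, $k\ge0$, lie outside $\overline\Omega$ and divide $\Omega$ into nonempty parts $\Omega_0>\dots>\Omega_k$. Then there is $\rho\in L^{3/2}$, positive a.e. on $\Omega$ and zero elsewhere, such that*

$$\mathcal N(z)=\int\frac{\rho(r)\,dr}{z-r}$$

*vanishes at each $\zeta_j$, and its boundary values satisfy $\operatorname{Re}\mathcal N=-\mathcal H\rho=0$ a.e. on $\Omega$.*

**Proof.** For $\operatorname{Im}z>0$ let $E_j(z)=\exp\big(\frac12\int_{\Omega_j}\frac{ds}{z-s}\big)$. Its argument lies in $(-\pi/2,0)$. Hence $|E_j|^{\pm q}$ has a harmonic majorant for every $q<2$.

The boundary values of $E_j$ are $-i|E_j|$ on $\Omega_j$ and are positive a.e. elsewhere. So $\mathcal N_j=E_j-E_j^{-1}$ is negative imaginary on $\Omega_j$ and real a.e. elsewhere. It is positive to the right of $\Omega_j$, negative to the left, and $O(1/z)$ at infinity. Put

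$$\mathcal N=\prod_{j=0}^k\mathcal N_j\,\prod_{j=1}^k(z-\zeta_j).$$

On $\Omega_i$ the factors other than $\mathcal N_i$ form positive pairs. The sets $\Omega_j$ are at positive distance from each other, and $\mathcal N=O(1/z)$. Thus $\mathcal N$ belongs to the Hardy space $H^{3/2}$ of the upper half plane. It is therefore the Cauchy integral of $\rho=-\pi^{-1}\operatorname{Im}\mathcal N$. ∎

## 3. Preliminaries on the Lax–Levermore problem

Fix $x$ and $t\ge0$, and put

$$h(r)=f(r)-6tr-x.$$

In class (W) we also put $h_-(r)=f_-(r)-6tr-x$ and

$$\psi_{\max}(r)=\frac1\pi\int_{f_-(r)}^{f(r)}\frac{dy}{\sqrt{r-u_0(y)}}.$$

This function is positive, continuous and integrable on $(a,b)$, and $I\psi_{\max}=h-h_-$.

In the variable $\eta=\sqrt{-r}$, the functional of [LL] is a positive multiple of

$$\int\big(\eta x-4\eta^3t-\theta_+(\eta)\big)\Psi(\eta)\,d\eta+\frac1{2\pi}\iint\log\left|\frac{\eta+\eta'}{\eta-\eta'}\right|\Psi(\eta)\Psi(\eta')\,d\eta\,d\eta',\qquad\theta_+=\tfrac12Jf.$$

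The coefficient of $\Psi$ equals $-\frac12Jh$. With $\Psi=\pi\eta\psi$ the functional becomes $\frac\pi8(\|I\psi-h\|^2-\|h\|^2)$. The problem is therefore to

$$\text{minimize }\ \|I\psi-h\|_{L^2(a,b)}\quad\text{over}\quad0\le\psi\le\psi_{\max}.\tag{3.1}$$

It has a unique solution [LL]. Put

$$e=I\psi-h,\qquad\phi=Je.$$

The variational conditions are

$$\psi=0\ \text{ a.e. on }\{\phi>0\},\qquad\psi=\psi_{\max}\ \text{ a.e. on }\{\phi<0\}.\tag{3.2}$$

We have $-h\le e\le-h_-$, and both bounds are $O((b-r)^{-1/(2+\delta)})$. Hence $\phi$ is continuous on $[a,b]$ and $\phi(b)=0$.

In class (M) there is no upper constraint. A *solution* is a locally bounded $\psi\ge0$ such that $\psi$ vanishes near $a$, $e$ vanishes near $b$, $\phi\ge0$ and $\psi\phi=0$. It is unique, because two solutions satisfy

$$\int(e_1-e_2)^2=\int(\phi_1-\phi_2)(\psi_1-\psi_2)\le0.$$

In both classes, a **gap** is a component of $\{\phi\ne0\}$ whose left endpoint is not $a$. The **genus** $g(x,t)\in\{0,1,\dots,\infty\}$ is the number of gaps. When it is finite, the gaps are the intervals $(u_{2j},u_{2j-1})$.

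The form of the kernel of $JI$ shows that, locally in $(a,b)$,

$$\phi'=\mathcal H\psi+\text{a smooth function},\tag{3.3}$$

where $\psi$ may be cut off outside a neighbourhood of the point considered. In particular $\phi$ is smooth on every open set where $\psi=0$.

The following maximum principle is the tool for dealing with the decreasing part of the data.

**Lemma 3.1.** *Let $b<\infty$, and let $\phi=J(I\psi-h)$ be continuous with $\phi(b)=0$. Suppose that $\psi\ge0$ and that $\psi=0$ a.e. on $\{\phi>0\}$. If $h$ is smooth and $h'>0$ on $(r_0,b)$, then $\phi_+$ is nonincreasing on $(r_0,b)$.*

**Proof.** Otherwise, for some $r_1>r_0$, the maximum of $\phi$ on $[r_1,b]$ is positive and is attained at an interior point $p$. Near $p$ we have $\psi=0$, so $(I\psi)'(p)\le0$ and $e'(p)<0$. On the other hand $\phi'(p)=0$, and (2.2) gives $e'(p)>0$. ∎

**Proposition 3.2.** *In class (W) there are $a\le u_*\le B<b$ such that $\phi<0$ on $(a,u_*)$, $\phi\ge0$ on $(u_*,b)$, and $\phi=0$ on $[B,b)$. The left endpoint of every gap is greater than $u_*$.*

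**Proof.** We have

$$-\phi=J\big(I(\psi_{\max}-\psi)+h_-\big),\qquad -h_-'=6t-f_-'>0.$$

By (3.2), Lemma 3.1 applies to $\psi_{\max}-\psi$, $-\phi$ and $-h_-$. Hence $\phi_-$ is nonincreasing on $(a,b)$, which defines $u_*$. If $u_*=b$, then $e=-h_-\to+\infty$ at $b$. This would make $\phi$ positive near $b$, so $u_*<b$.

Since $h'>0$ near $b$, the function $\phi_+$ is nonincreasing there. If it were positive up to $b$, then $I\psi$ would be bounded near $b$. Thus $e\to-\infty$, and $\phi$ would be negative near $b$. So $\phi$ vanishes near $b$.

Finally suppose that $u_*>a$ is the left endpoint of a gap. Then $\psi=\psi_{\max}$ on the left of $u_*$ and $\psi=0$ on the right. By (3.3), $\phi'(r)\to-\infty$ as $r\downarrow u_*$. This is impossible, because $\phi(u_*)=0$ and $\phi>0$ in the gap. ∎

In class (M) we set $u_*=a$, and the same conclusions hold by definition. The bounds below apply to every solution in this class. Solutions exist under the natural growth condition.

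**Proposition 3.3.** *In class (M), suppose that $f'\to+\infty$ at $a$ and at $b$. Then a solution exists for all $x$ and $t\ge0$. If $h\le0$ on $(a,a']$, then $\psi=0$ on $(a,a')$.*

**Proof.** Take such an $a'$. Take $r_0$ such that $h>0$ and $h'>0$ on $[r_0,b)$, and let $b'\in(r_0,b)$. Solve (3.1) on $(a',b')$ with a constant $\psi_{\max}=L$. We choose $L$ so large that $h_-=h-2L\sqrt{r-a'}$ has negative derivative.

As above, $\phi_-$ is nonincreasing. At a point where $\phi<0$ we would have $e=-h_->0$, whereas (2.2) gives $e<0$. Hence $\phi\ge0$ on $[a',b']$.

Set $\psi=0$ on $(a,a')$, where then $e=-h\ge0$. Suppose that $\phi(r_1)<0$ for some $r_1<a'$. At a minimum point of $\phi$ on $[r_1,b']$, formula (2.2) gives $e<0$, a contradiction. So $\phi\ge0$ on $(a,b']$.

Suppose next that $\phi>0$ on all of $(r_0,b')$. Then $w=I\psi$ is nonincreasing there. Also $w(b')\ge h(b')$, since otherwise $\phi<0$ near $b'$. Therefore

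$$0=\int\phi\psi=\int_{a'}^{b'}(w-h)w\ge-\frac14\int_{a'}^{r_0}h^2+h(b')\int_{r_0}^{b'}\big(h(b')-h\big).$$

This is false when $b'$ is close to $b$. For such $b'$, Lemma 3.1 gives $B\in(r_0,b')$ with $\phi=e=0$ on $[B,b']$.

The function $h_B=h-I(\psi\mathbf 1_{(a,B)})$ vanishes at $B$ and increases on $(B,b)$. Hence $\psi=\pi^{-1}I_Bh_B'\ge0$ continues the solution to $(B,b)$ with $e=0$. ∎

The next lemma is a local form of the density formula of Deift, Kriecherbauer and McLaughlin [DKM].

**Lemma 3.4.** *There is a smooth function $q$ on $(u_*,b)$ such that $\pi\psi=\sqrt{q_-}$ and $|\phi'|=\sqrt{q_+}$. The functions $\psi$ and $\phi'$ are locally Hölder continuous with exponent $1/2$ on $(u_*,b)$, and $\phi'$ vanishes at each zero of $\phi$ in this interval.*

**Proof.** Let $K\subset(u_*,b)$ be a compact interval and $\psi_K=\psi\mathbf 1_K$. By (3.3), $V=\phi'-\mathcal H\psi_K$ lies in every $L^p(K)$, $p<\infty$, and is smooth inside $K$.

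Since $\psi\phi=0$ on $K$, we have $\psi\phi'=0$ a.e. on $K$. Thus $\psi_K\mathcal H\psi_K=-\psi_KV$, and (2.3) gives

$$q:=(\phi')^2-\pi^2\psi^2=V(r)^2-2\int_K\frac{V(s)-V(r)}{s-r}\,\psi(s)\,ds.$$

The right side is smooth inside $K$. The two formulas follow from $\psi\phi'=0$. On $\{q>0\}$ we have $\psi=0$, so $\phi'$ is smooth and has locally constant sign there. This gives the Hölder continuity. The last claim follows from $\phi\ge0$. ∎

## 4. A bound on the genus for monotone and single-well data

**Theorem 4.1 (First Main Theorem).** *Let the initial data belong to class (M) or (W), and let $f$ satisfy (1.3) for some $N\ge1$. Then $g(x,t)\le N$ for all $x$ and all $t\ge0$.*

We first introduce some auxiliary functions. Fix $A\in(u_*,b)$. On $[A,b)$ define

$$\tilde h=h-I(\psi\mathbf 1_{(a,A)}),\qquad\Phi(r)=\frac12\int_0^1\frac{\tilde h'(A+\theta(r-A))}{\sqrt{1-\theta}}\,d\theta,\qquad\Xi(r)=(r-A)\Phi(r).$$

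If $\psi=0$ on $(a,A)$, then $\Phi$ is the function $\Phi^0(r;A)-6t$ of [G1].

As $\xi\downarrow A$ we have $\tilde h^{(k)}(\xi)=O((\xi-A)^{1/2-k})$ for $k\ge1$. So $\Phi$ is smooth on $(A,b)$, and we may differentiate under the integral. This gives

$$Y(r):=2(r-A)^{2N}\Phi^{(2N-1)}(r)=\sqrt{r-A}\int_A^r\frac{(\xi-A)^{2N-1}\,\tilde h^{(2N)}(\xi)}{\sqrt{r-\xi}}\,d\xi.\tag{4.1}$$

**Lemma 4.2.** *For $r>A$,*

$$\sqrt{r-A}\,\frac{d}{dr}I_A\tilde h=\tilde h(A)+2\Xi=\pi\sqrt{r-A}\,\psi+\frac1\pi\mathcal H\big[\sqrt{s-A}\,\phi'\,\mathbf 1_{s>A}\big].\tag{4.2}$$

*If $\phi(A)=0$, then $\omega(s)=\phi'(s)(s-A)^{-1/2}\mathbf 1_{s>A}$ is bounded and has compact support, and*

$$2\pi\Phi=\mathcal H\omega+\frac{\pi^2\psi}{\sqrt{r-A}},\qquad2\pi\Xi=\mathcal H[(s-A)\omega]-\int\omega+\pi^2\sqrt{r-A}\,\psi.\tag{4.3}$$

**Proof.** The first equality in (4.2) follows by integration by parts. From $\phi=Je$ we get $J\phi'=-\pi e$. Hence

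$$\tilde h=I_A\psi+\pi^{-1}J\phi'\quad\text{on }[A,b).$$

Apply $I_A$ and differentiate. The $r$-derivative of the kernel (2.1) is $\sqrt{s-A}\big/\big(\sqrt{r-A}\,(s-r)\big)$, which gives the second equality.

If $\phi(A)=0$, then $\omega$ is bounded by Lemma 3.4. Formulas (4.3) follow from (4.2), because $\pi\tilde h(A)=\int\omega$ and $\mathcal H[(s-A)\omega]=\int\omega+(r-A)\mathcal H\omega$. ∎

We say that $Y$ has **property (P)** if $Y(r')>Y(r)$ whenever $r'>r$ and $Y(r)>0$.

**Lemma 4.3.** *Suppose that $Y$ has property (P). Let $\mathbf z$ consist of $2N$ distinct points of $(A,b)$ with $[\mathbf z]\Phi>0$. Then:*

*(i) $[r,\mathbf z]\Xi>0$ for every other point $r\in(A,b)$;*

*(ii) $[\mathbf z^*]\Phi>0$ if $\mathbf z^*$ is obtained by replacing one node with a point $\zeta$ to the right of all the nodes.*

**Proof.** Let $Q$ be the polynomial of degree at most $2N-1$ that interpolates $\Xi$ at $\mathbf z$. Write

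$$S=\frac{Q}{r-A}=P-\frac\beta{r-A},\qquad\deg P\le2N-2.$$

The divided difference of $S$ at any $2N$ nodes $z_j$ equals $\beta/\prod(z_j-A)$. Since $[\mathbf z]S=[\mathbf z]\Phi$, we have $\beta>0$. Moreover

$$2(r-A)^{2N}(\Phi-S)^{(2N-1)}=Y-2(2N-1)!\,\beta.$$

By (P), the right side has at most one zero, and it is positive to the right of that zero.

Now $\Phi-S$ vanishes at the $2N$ nodes. By Rolle's theorem, its $k$-th derivative has exactly $2N-k$ zeros for $0\le k\le 2N-1$, and these zeros interlace with those of the next derivative. In particular the nodes are simple zeros of $\Phi-S$, and there are no others. Descending from $k=2N-1$, each derivative is positive to the right of its last zero. Hence $(\Phi-S)/\Pi_{\mathbf z}>0$ away from the nodes.

Statement (i) follows from

$$[r,\mathbf z]\Xi=\frac{(r-A)(\Phi-S)(r)}{\Pi_{\mathbf z}(r)}.$$

For (ii), both terms of $[\mathbf z^*]\Phi=[\mathbf z^*]S+[\mathbf z^*](\Phi-S)$ are positive. Indeed the second is a positive multiple of $(\Phi-S)(\zeta)$. ∎

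**Proposition 4.4.** *If $\phi(A)=0$ and $Y$ has property (P), then $(A,b)$ contains at most $N$ gaps.*

**Proof.** Suppose that $(A,b)$ contains gaps $G_1>G_2>\dots>G_{N+1}$. They need not be consecutive. Let $\phi=0$ on $[B,b)$, and put $U=(A,B)\setminus\operatorname{supp}\psi$. Then $U$ contains all these gaps, and $\omega=0$ outside $U$. The argument has four steps.

**a) Choice of the nodes.** For $j=2,\dots,N+1$, let $p_j$ be a maximum point of $\phi$ in $G_j$.

For $j=1,\dots,N$, choose $\zeta_j$ between $G_{j+1}$ and $G_j$ with $\psi(\zeta_j)>0$, if such a point exists. In that case $\zeta_j\notin\overline U$. Otherwise let $\zeta_j$ be the left endpoint of $G_j$, which then belongs to $U$. In both cases $\phi(\zeta_j)=0$.

Let $\mathbf z$ be the set of these $2N$ nodes, and put $\mathbf z'=\mathbf z\setminus\{\zeta_1\}$. Near a node in $U$ the function $\omega$ is smooth, and it vanishes at the node. Near any other node it vanishes identically. So $\omega/\Pi_{\mathbf z}$ and $\omega/\Pi_{\mathbf z'}$ are bounded.

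**b) An identity.** Let $(\Omega,\mathbf w)$ be either $(U,\mathbf z)$ or $(U\cap(A,\zeta_1),\mathbf z')$. Apply Lemma 2.1 to $\Omega$ and to those nodes of $\mathbf w$ that lie outside $\overline U$. This gives $\rho$ and $\mathcal N$.

By (4.3), each of $2\pi\Phi$ and $2\pi\Xi$ has the form

$$\Theta=\mathcal H\nu+\sigma+\text{const},$$

where $\nu$ is $\omega$ or $(s-A)\omega$, and $\sigma=0$ on $U$. The divided difference of $(s-\cdot)^{-1}$ at $r,\mathbf w$ is $1/((s-r)\Pi_{\mathbf w}(s))$. Hence, for $r\in U$,

$$[r,\mathbf w]\Theta=\mathcal H\!\left[\frac\nu{\Pi_{\mathbf w}}\right](r)+\sum_{w_j\notin U}\frac{\sigma(w_j)}{\Pi_{\mathbf w}'(w_j)\,(w_j-r)}.$$

Integrate against $\rho$. The sum drops out, because $\mathcal N(w_j)=0$. By (2.3),

$$\int\rho(r)\,[r,\mathbf w]\Theta\,dr=\int\frac{\nu(s)}{\Pi_{\mathbf w}(s)}\operatorname{Re}\mathcal N(s)\,ds.\tag{4.4}$$

**c) The lower gaps.** Take $\Omega=U\cap(A,\zeta_1)$, $\mathbf w=\mathbf z'$ and $\Theta=2\pi\Phi$. To the left of $\zeta_1$ the integrand on the right of (4.4) vanishes a.e. What remains is

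$$\int_{\zeta_1}^B\phi'\kappa\,ds,\qquad\kappa(s)=\frac{\mathcal N(s)}{\sqrt{s-A}\;\Pi_{\mathbf z'}(s)}.$$

The support of $\rho$ and the nodes $\mathbf z'$ lie to the left of $s$. So $\kappa>0$ and $\kappa'<0$.

As $s\downarrow\zeta_1$ we have $\kappa=O((s-\zeta_1)^{-1})$ and $\phi=O((s-\zeta_1)^{3/2})$. We may therefore integrate by parts with no boundary terms. The integral equals $\int\phi\,|\kappa'|$, which is positive because $\phi>0$ on $G_1$.

Consequently $[r',\mathbf z']\Phi>0$ for some $r'\in(A,\zeta_1)$ that is not a node. By Lemma 4.3(ii) we may replace $r'$ with $\zeta_1$. Thus $[\mathbf z]\Phi>0$.

**d) All the gaps.** Take $\Omega=U$, $\mathbf w=\mathbf z$ and $\Theta=2\pi\Xi$. The right side of (4.4) is zero, because $\operatorname{Re}\mathcal N=0$ on $U$ and $\omega=0$ outside $U$. The left side is positive, by step c) and Lemma 4.3(i). This is a contradiction. ∎

**Proof of Theorem 4.1.** Suppose that there are $N+1$ gaps, and let $A$ be the left endpoint of the lowest of them. By Proposition 3.2, $A>u_*$ and $\phi(A)=0$. By Proposition 4.4 it suffices to verify (P).

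Put $\alpha=2N+\frac12$. For $\xi>A$,

$$\tilde h^{(2N)}(\xi)=f^{(2N)}(\xi)-c_N\int_a^A\frac{\psi(s)\,ds}{(\xi-s)^\alpha},\qquad c_N=\frac12\cdot\frac32\cdots\frac{4N-1}2.$$

Let $\mathcal C$ be the class of continuous functions on $(A,b)$ whose positive part is nondecreasing. This class is preserved when we subtract a continuous nonnegative nonincreasing function. It is also preserved when we multiply by a continuous positive nondecreasing function.

If $a$ is finite, (1.3) says that $(\xi-a)^\alpha f^{(2N)}\in\mathcal C$. For $a<s<A$, the ratio $(\xi-a)/(\xi-s)$ decreases in $\xi$. Since $\psi\ge0$, it follows that $(\xi-a)^\alpha\tilde h^{(2N)}\in\mathcal C$. Multiplying by the increasing function $((\xi-A)/(\xi-a))^\alpha$, we obtain

$$Z(\xi):=(\xi-A)^\alpha\,\tilde h^{(2N)}(\xi)\in\mathcal C.$$

If $a=-\infty$, the same argument applies without the factor $(\xi-a)^\alpha$.

Now use the increasing variables $\tau=-1/(\xi-A)$ and $\tau_r=-1/(r-A)$. Formula (4.1) becomes

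$$Y(r)=\int_0^\infty\frac{Z_+(\tau_r-v)}{\sqrt v}\,dv-\int_{-\infty}^{\tau_r}\frac{Z_-(\tau)}{\sqrt{\tau_r-\tau}}\,d\tau.$$

Suppose that $Y(r)>0$. Then $Z$ is positive somewhere to the left of $\tau_r$, and hence everywhere from $\tau_r$ on. So the second integral is nonincreasing from $r$ on.

The function $Z_+$ is nondecreasing and is positive at $\tau_r$. It tends to zero as $\tau\to-\infty$, because $Z\le(\xi-A)^\alpha f^{(2N)}$. So the first integral is strictly increasing from $r$ on. This proves (P). ∎

**Remark 4.5.** The proof uses (1.3) only to the right of $A$. Hence, if (1.3) holds on a subinterval $(a_1,b)$, then this subinterval contains at most $N$ gaps, whatever the rest of the data may be.

**Example 4.6.** Suppose that, along the increasing part, $u_0'$ is a concave function of $u_0$. Then its reciprocal $f'$ is convex, and (1.3) holds with $N=1$. Put $v=-u_0$.

- For $u_0=-\operatorname{sech}^2x$ we have $u_0'=2v\sqrt{1-v}$.
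- For $u_0=-e^{-x^2}$ we have $u_0'=2v\sqrt{\log(1/v)}$.

Both functions are concave on $(0,1)$. These data therefore have genus at most one for all $x$ and $t\ge0$. The same holds after any change of the decreasing part within class (W).

## 5. The optimal condition for monotone data

In this section $f$ belongs to class (M), and there is $c\in(a,b)$ such that

$$y:=f^{(2N)}\le0\ \text{ on }(a,c),\qquad y>0\ \text{ on }(c,b).\tag{5.1}$$

The function $T$ was defined in (1.4).

**Theorem 5.1 (Second Main Theorem).** *Assume (5.1).*

*(i) If $T$ is nondecreasing, then $g(x,t)\le N$ for all $x$ and all $t\ge0$.*

*(ii) Suppose that $T$ is not nondecreasing, that $b<\infty$, and that $f'\to+\infty$ at $b$. Then there are data $\hat f$ of class (M) on $(-\infty,b)$ with*

$$\hat f^{(2N)}\le0\ \text{ on }(-\infty,c),\qquad\hat f^{(2N)}=f^{(2N)}\ \text{ on }[c,b),$$

*whose solution has $g\ge N+1$ at some point $(x,t)$.*

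Thus (1.4) is the weakest condition on $f^{(2N)}|_{(c,b)}$ that ensures $g\le N$ for data satisfying (5.1). For $N=1$, the function $\hat f-f$ is linear on $[c,b)$, which amounts to a shift of $x$ and $t$.

**Proof of (i).** Suppose that there are $N+1$ gaps. Let $A$ be the smaller of $\min\operatorname{supp}\psi$ and the left endpoint of the lowest of these gaps. Then $\phi(A)=0$ and $\tilde h=h$.

Put $v(\xi)=(\xi-A)_+^{2N-1}$. By (4.1), $Y\le0$ for $r\le c$. For $r>\max(c,A)$,

$$\frac{Y(r)}{\sqrt{r-A}}=\int_a^c\frac{v(\xi)y(\xi)}{\sqrt{r-\xi}}\,d\xi+v(c)T(r)+\int_c^rv'(s)\,I_sy(r)\,ds.$$

The first term is nondecreasing in $r$, because $y\le0$ on $(a,c)$. The second is nondecreasing by hypothesis. For $c\le s\le r$, the function

$$I_sy(r)=T(r)-\int_c^s\frac{y(\xi)}{\sqrt{r-\xi}}\,d\xi$$

is nonnegative and nondecreasing in $r$. So the third term is nondecreasing as well.

Hence $Y$ has property (P), which contradicts Proposition 4.4. ∎

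**Proof of (ii).** We construct a nonnegative density with $N+1$ zeros, and then open a gap at each zero. For $A<c$ write

$$\mathcal Kw=\sqrt{r-A}\,\frac d{dr}I_Aw.$$

This operator multiplies each power $(r-A)^j$, $j\ge0$, by a positive constant, and $\mathcal K1=1$.

**a) A density with $N+1$ zeros.** Let $h_0$ vanish for $r\le c$, and let $h_0$ be the $2N$-fold primitive of $y$ from $c$ for $r\ge c$. Define $\Phi_0$ and $Y_0$ as in Sec. 4, with $h_0$ in place of $\tilde h$. Put

$$k_0=\mathcal Kh_0=2(r-A)\Phi_0.$$

On $(c,b)$ we have $Y_0>0$ and $k_0^{(2N)}=(r-A)^{1-2N}Y_0'$. Since $h_0'\ge0$, we also have $k_0\ge h_0$, so $k_0\to+\infty$ at $b$.

By (4.1), $|A|^{1/2-2N}Y_0\to T$ pointwise as $A\to-\infty$. We can therefore fix $A$ so that $k_0^{(2N)}<0$ on some open interval $\Delta\subset(c,b)$.

Choose distinct points $z_1,\dots,z_{N-1}\in\Delta$. Let $\mathbf z$ be the list in which each of them occurs twice; it is empty if $N=1$. Put $k_*(r)=[r,\mathbf z]k_0$. This function is $C^1$ on $[A,b)$, is strictly concave on $\Delta$, and tends to $+\infty$ at $b$.

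The convex envelope of $k_*$ is thus an affine function $\ell$ on an interval $[r_1,r_2]\supset\Delta$ with $r_2<b$. Here $\ell\le k_*$ on $[A,b)$, with equality at $r_1$ and $r_2$ and strict inequality between them. Since $\ell$ is tangent to $k_*$ at $r_2$,

$$k_*(A)-\ell(A)=(r_2-A)^2\,[A,r_2,r_2]k_*=2(r_2-A)^2\,[r_2,r_2,\mathbf z]\Phi_0>0.$$

The inequality holds because these $2N$ nodes lie in $(c,b)$, where $\Phi_0^{(2N-1)}>0$. In particular $r_1>A$.

The function $k=\Pi_{\mathbf z}\,(k_*-\ell)$ is nonnegative on $[A,b)$, and $k(A)>0$. It has exactly $N+1$ zeros $s_0<\dots<s_N$ in $[r_1,r_2]$. It differs from $k_0$ by a polynomial of degree at most $2N-1$. Hence $k=\mathcal Kh_1$, where $h_1-h_0$ is such a polynomial. We have

$$h_1(A)=k(A)>0,\qquad h_1=I_A\psi_1\ \text{ on }(A,b),\qquad\psi_1=\frac k{\pi\sqrt{r-A}}\ge0.$$

We set $\psi_1=0$ to the left of $A$.

**b) The initial data.** Let $\varepsilon>0$ be small. Let $h_\varepsilon$ equal $h_1-\varepsilon$ on $[c,b)$. To the left of $c$, let $h_\varepsilon^{(2N)}$ be $y$ multiplied by a smooth nonnegative cutoff that equals one near $c$. If the support of the cutoff is short enough, then $h_\varepsilon$ is smooth and lies within $\varepsilon^2$ of $h_1-\varepsilon$ in $C^1[A-1,c]$. Consequently

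$$\mathcal Kh_\varepsilon(s_j)=-\varepsilon+O(\varepsilon^2)<0,\qquad j=0,\dots,N.$$

Define

$$\chi(r)=\int_r^A(s-r)^{2N-1}e^{-1/(A-s)}\,ds\quad(r<A),\qquad\chi(r)=0\quad(r\ge A).$$

This function is smooth and nonincreasing, satisfies $\chi^{(2N)}\ge0$, and grows like $|r|^{2N}$ at $-\infty$. For $\Lambda>0$ put $\hat h=h_\varepsilon-\Lambda\chi$. Then $\hat h'\to+\infty$ at both ends of $(-\infty,b)$. So for large $t$ the function $\hat f=\hat h+6tr$ belongs to class (M), and its $2N$-th derivative has the required properties. At the point $(0,t)$, the function $h$ associated with $\hat f$ is $\hat h$.

Let $A'<A$ be the smallest zero of $\hat h$. Then $A'\to A$ as $\Lambda\to\infty$. On $[A',A]$ we have $0\le\Lambda\chi\le h_\varepsilon(A')$, so $\hat h$ is bounded there uniformly in $\Lambda$ and $\varepsilon$. We may therefore choose $\Lambda=\Lambda(\varepsilon)$ so large that

$$\frac d{dr}I_{A'}\hat h(s_j)<0\quad(j=0,\dots,N),\qquad\|\hat h-I\psi_1\|_{L^2(A',b)}\to0\quad\text{as }\varepsilon\to0.\tag{5.2}$$

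**c) The gaps.** Let $\psi$ be the solution at $(0,t)$ given by Proposition 3.3. It vanishes to the left of $A'$. If $r>A'$ and $\phi(r)=0$, integration by parts gives

$$\mathcal H\big[\sqrt{s-A'}\,\phi'\,\mathbf 1_{s>A'}\big](r)=\int_{A'}^b\phi(s)\,\frac{(s-A')+(r-A')}{2\sqrt{s-A'}\,(s-r)^2}\,ds\ge0.$$

By (4.2), $\frac d{dr}I_{A'}\hat h\ge0$ at such a point. (This is the analogue of a comparison principle of Kuijlaars and Dragnev [KD].) So (5.2) forces $\phi(s_j)>0$ for every $j$.

It remains to show that these points lie in different gaps. We have

$$\int_{A'}^be\,(I\psi-I\psi_1)=\int\phi\,(\psi-\psi_1)\le0.$$

Hence $\|e\|\le\|\hat h-I\psi_1\|$ in $L^2(A',b)$, and (5.2) gives $\|I\psi-I\psi_1\|\to0$. Applying $I$ once more, we find that $\int_{-\infty}^r\psi\to\int_{-\infty}^r\psi_1$ in $L^2$. The convergence is also pointwise, because these functions are monotone and the limit is continuous.

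The density $\psi_1$ has positive mass on $(A,s_0)$ and on each $(s_{j-1},s_j)$. For small $\varepsilon$ the same is true of $\psi$, so $\phi$ has a zero in each of these intervals. Thus $s_0,\dots,s_N$ lie in $N+1$ distinct gaps. ∎

**Example 5.2.** Consider the family $f=u^3+\gamma u^4+u^5$ studied in [G3], where $u$ and the parameter have the opposite sign. The condition $f'''\ge0$ holds only for $|\gamma|\le\sqrt{5/2}\approx1.58$.

Condition (5.1) holds with $N=1$ and $c=0$ when $-\sqrt{10/3}<\gamma\le\sqrt{10/3}$. Moreover

$$T'(r)=\sqrt r\,(12+32\gamma r+64r^2),$$

which is nonnegative for all $r>0$ exactly when $\gamma\ge-\sqrt3$. Hence the genus is at most one for

$$-\sqrt3\le\gamma\le\sqrt{10/3}.$$

For comparison, $-\sqrt3\approx-1.73$, and [G3] finds a transition to two phases at $\gamma\approx-1.78$.

## 6. Conclusion

We have shown that the bound $g\le N$ holds under the one-sided inequality (1.3), for single-well data as well as monotone data, and at all times. The decreasing part of a well does not affect the bound, because the upper constraint is active only on one interval at the bottom of the spectrum. For monotone data with one sign change of $f^{(2N)}$, condition (1.4) is sufficient, and it is necessary in the sense of Theorem 5.1(ii).

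These results concern the number of gaps of the Lax–Levermore minimizer. We have not studied the smoothness of the endpoints in $x$ and $t$. It remains open whether (1.4) also suffices for single-well data, and whether similar bounds hold for data with several wells.
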